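\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\sobo}{\mathrm{W}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\Leb}{\mathscr{L}^n}
\newcommand{\bad}{\mathcal{O}_\lambda}
\newcommand{\good}{\mathcal{O}_\lambda^\complement}
\newcommand{\area}{\mathcal{A}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divergence}{div}

\begin{document}

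\title[Lipschitz truncation by averaging]{Lipschitz truncation in $\BV$\\
by averaging deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Breit, Diening and Gmeineder showed that a function of bounded
  variation can be made Lipschitz by altering it only where the
  maximal function of its derivative is large, in such a way that the
  truncations converge area-strictly. We give a short proof, in which
  the truncation is an average of bi-Lipschitz reparametrisations of
  the function. No Whitney covering is needed, and the Lipschitz bound
  improves.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Sobolev functions obey a theorem of Lusin type: by a result of
\textsc{Liu}~\cite{Liu77}, they agree with $\hold^1$-functions outside
sets of arbitrarily small measure. The \emph{Lipschitz truncation} of
\textsc{Acerbi \& Fusco}~\cite{AceFus84,AceFus88} quantifies this.
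Given a level $\lambda>0$, one redefines $u$ on the \emph{bad set}
\begin{align*}
  \bad:=\{\mathcal{M}(Du)>\lambda\},
\end{align*}
where $\mathcal{M}$ is the Hardy--Littlewood maximal operator, and
obtains a function $u_\lambda$ with Lipschitz constant of
order~$\lambda$. The same can be done for $u\in\BV$, see \textsc{Evans
\& Gariepy}~\cite[Sec.~6.6.2]{EvaGar92}. If $Du$ has a singular part,
however, $u_\lambda$ cannot converge to $u$ in norm, and the usual
construction may even fail to recover the total variation in the
limit.

\textsc{Breit, Diening \& Gmeineder}~\cite{BreDieGme21} found a
truncation which converges area-strictly. They take a Whitney covering
of $\bad$ with a subordinate partition of unity, subtract mean values,
and mollify each piece at a scale of $h(\lambda)$ times the size of
its cube, where $h(\lambda)\to0$. The Lipschitz bound then comes from
a case distinction on the position of an arbitrary cube relative to
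the covering. The convergence comes from a commutator estimate for an
almost dual operator.

In this note we obtain their theorem from a single formula, which on
$\Rn$ is
\begin{align}
  \label{eq:idea}
  u_\lambda:=\fint_{\ball_1(0)}u\circ\Phi_z\dif z,\qquad
  \Phi_z(x):=x+\tfrac12h(\lambda)\dist(x,\good)\,z.
\end{align}
Each $\Phi_z$ is almost an isometry, fixes the \emph{good set} $\good$
pointwise, and maps $\bad$ onto itself. A change of variables gives
\begin{align}
  \label{eq:idea2}
  |Du_\lambda|(E)\le\big(1+c\,h(\lambda)\big)
  \fint_{\ball_1(0)}|Du|(\Phi_z(E))\dif z
\end{align}
for all open sets $E$. Choosing for $E$ a ball yields the Lipschitz
bound, and choosing $E=\bad$ yields the area-strict convergence. On a
Lipschitz domain one replaces the direction $z$ by $V(x)+z$, with a
fixed vector field $V$ transversal to the boundary. The argument uses
no Whitney covering, no Poincar\'e inequality, no pointwise estimate
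of $u$ by $\mathcal{M}(Du)$, and no dual operator.

Averages of this kind are well known. Mollification with a variable
radius occurs in the work of \textsc{Schoen \&
Uhlenbeck}~\cite{SchUhl82} and \textsc{Burenkov}~\cite{Bur98}, and
\textsc{M\"uller}~\cite{Mul99} used it to truncate sequences of
gradients. \textsc{Hinterm\"uller, Papafitsoros \&
Rautenberg}~\cite{HinPapRau19} prove boundedness and approximation
results in Lebesgue, Sobolev and $\BV$ spaces for smooth radii
vanishing on a closed set. The underlying bi-Lipschitz maps appear,
for instance, in \textsc{Licht}~\cite{Lic19}. Shifting the average
inwards or outwards along a transversal field is a device of
\textsc{Ern \& Guermond}~\cite{ErnGue16}. The choice of scale
in~\eqref{eq:idea} is taken from~\cite{BreDieGme21}, where directed
mollifiers are also used at the boundary. What we add is the
observation that, for this radius, \eqref{eq:idea2} controls the
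Lipschitz constant and the total variation at once.

Let $\Omega$ be $\Rn$ or a bounded Lipschitz domain. The derivative of
$u\in\BV(\Omega)$ can be taken either in $\Omega$, or in $\Rn$ after
extension by zero. Both occur in the statement
of~\cite[Thm.~1.1]{BreDieGme21}, and we treat both:
\begin{enumerate}[label=(\Roman*)]
\item\label{set:I} $U:=\Omega$ and $u\in\BV(\Omega)$;
\item\label{set:II} $U:=\Rn$ and $u\in\BV(\Rn)$ with $u=0$ on
  $\Omega^\complement$.
\end{enumerate}
In either setting $Du=\nabla u\,\Leb+D^su$ is the derivative in $U$,
and measures on $U$ are extended by zero to $\Rn$. We write $\area$
for the area functional with the volume of $U$ subtracted,
see~\eqref{eq:defarea}; it is finite also for $U=\Rn$.

\begin{theorem}
  \label{thm:main}
  There is a constant $c=c(n,\Omega)$ with the following property.
  Let $h\colon(0,\infty)\to(0,1]$ satisfy $h(\lambda)\to0$ as
  $\lambda\to\infty$, and let $U$ and $u$ be as in~\ref{set:I}
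  or~\ref{set:II}. Then there are functions
  $u_\lambda=T_\lambda u\colon U\to\R$, $\lambda>0$, such that:
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item\label{itm:lip} \emph{(Lipschitz property)}
    $u_\lambda\in\sobo^{1,\infty}(U)$ and
    $\|\nabla u_\lambda\|_{\lebe^\infty(U)}\le c\,\lambda/h(\lambda)^{n}$.
  \item\label{itm:small} \emph{(Small change)}
    $\{u_\lambda\ne u\}\subset\bad$ and
    $\Leb(\bad)\le c\,|Du|(\bad)/\lambda$.
  \item\label{itm:stab} \emph{(Stability)} For $1\le q\le\infty$,
    \begin{align*}
      \|u_\lambda\|_{\lebe^q(U)}\le c\,\|u\|_{\lebe^q(U)}
      \qquad\text{and}\qquad
      \|\nabla u_\lambda\|_{\lebe^1(U)}\le c\,|Du|(U).
    \end{align*}
  \item\label{itm:conv} \emph{(Convergence)} As $\lambda\to\infty$, we
    have $u_\lambda\to u$ area-strictly in $\BV(U)$, and
    \begin{align}
      \label{eq:parts}
      \begin{alignedat}{2}
        \mathbf{1}_{\good}\nabla u_\lambda&\to\nabla u
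        &\qquad&\text{in $\lebe^1(U)$},\\
        \nabla u_\lambda\,\Leb\mres\bad&\to D^su
        &&\text{area-strictly on $U$}.
      \end{alignedat}
    \end{align}
    For every $\lambda>0$,
    \begin{align}
      \label{eq:areabound}
      \area(Du_\lambda)&\le\area(Du)+c\,h(\lambda)|Du|(\bad)
        +\frac{c}{\lambda}|Du|(\bad),\\
      \label{eq:tvbound}
      |Du_\lambda|(U)&\le|Du|(U)+c\,h(\lambda)|Du|(\bad).
    \end{align}
  \item\label{itm:zero} \emph{(Zero boundary values)} In
    setting~\ref{set:II}, $u_\lambda=0$ on $\Omega^\complement$ for
    every $\lambda>0$.
  \end{enumerate}
\end{theorem}

This contains~\cite[Thm.~1.1]{BreDieGme21}, which has
$h(\lambda)^{n+1}$ in~\ref{itm:lip}, $q\le\frac{n}{n-1}$
in~\ref{itm:stab}, and a threshold $\lambda\ge\lambda_0$
in~\ref{itm:zero}. Adding the volume to both sides
of~\eqref{eq:areabound} gives the area estimate stated there. If $u$
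has zero trace, a single truncation serves both settings; in general
they must be kept apart, see Subsection~\ref{sec:zero}.

Section~\ref{sec:prelim} fixes the notation and lists the textbook
facts we use. Section~\ref{sec:main} contains the construction and
ends with the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

Balls $\ball_\rho(x)$ and cubes are open, cubes have sides parallel to
the axes, and $\ball:=\ball_1(0)$. We write $|E|=\Leb(E)$ for the
Lebesgue measure and $\fint$ for the mean value. A Lipschitz domain is
locally the region on one side of a Lipschitz graph. Constants $c$
depend only on $n$ and $\Omega$.

\subsection{Radon measures}

Let $\mu=g\,\Leb+\mu^s$, with $\mu^s\perp\Leb$, be a finite
$\Rn$-valued Radon measure on $U$. We put
\begin{align}
  \label{eq:defarea}
  \area(\mu):=\int_U\big(\sqrt{1+|g|^2}-1\big)\dif x+|\mu^s|(U),
\end{align}
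so that the usual area is $\langle\mu\rangle(U)=\area(\mu)+|U|$. We
say that $\mu_\lambda\to\mu$ \emph{area-strictly} if
$\mu_\lambda\to\mu$ weakly*, $|\mu_\lambda|(U)\to|\mu|(U)$ and
$\area(\mu_\lambda)\to\area(\mu)$. Since
$t-1\le\sqrt{1+t^2}-1\le t$ for $t\ge0$, every Borel set $E$ satisfies
\begin{align}
  \label{eq:areatv}
  |\mu|(E)-|E|\le\area(\mu\mres E)\le|\mu|(E).
\end{align}
Note also that $\area$ is additive on mutually singular measures. From
the differentiation theory of measures we
need~\cite[Sec.~1.6]{EvaGar92}:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If
  $\limsup_{\rho\to0}|\mu|(\ball_\rho(x))/|\ball_\rho(x)|\le L$ at
  every $x\in U$, then $|\mu|\le L\,\Leb$.
\end{enumerate}

\subsection{Functions of bounded variation}

For open $E\subset\Rn$, the space $\BV(E)$ consists of those
$v\in\lebe^1(E)$ for which
\begin{align}
  \label{eq:deftv}
  |Dv|(E)=\sup\Big\{\int_E v\divergence\varphi\dif x\colon
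  \varphi\in\hold^1_c(E;\Rn),\ |\varphi|\le1\Big\}<\infty.
\end{align}
This supremum is lower semicontinuous with respect to convergence in
$\lebe^1(E)$. The absolutely continuous and singular parts of $Dv$ are
denoted by $D^av=\nabla v\,\Leb$ and $D^sv$. Area-strict convergence
in $\BV$ means convergence in $\lebe^1$ together with area-strict
convergence of the derivatives. We use two standard facts,
see~\cite[Thm.~3.9]{AmbFusPal00} for the first
and~\cite[Prop.~3.73, Thm.~3.83]{AmbFusPal00} for the second.
\begin{enumerate}[label=(F\arabic*),start=2]
\item\label{F2} For $v\in\BV(E)$ there are $v_k\in\hold^\infty(E)$
  with $v_k\to v$ in $\lebe^1(E)$ and
  $\int_E|\nabla v_k|\dif x\to|Dv|(E)$.
\item\label{F3} If $v,w\in\BV(E)$, then $\nabla v=\nabla w$ almost
  everywhere on $\{v=w\}$.
\end{enumerate}
The next lemma is also classical, cf.~\cite[Thm.~3.16]{AmbFusPal00}.

\begin{lemma}[Change of variables]
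  \label{lem:change}
  Let $\Phi\colon\Rn\to\Rn$ satisfy
  $\Lip(\Phi-\id)\le\varepsilon\le\frac12$. Then $\Phi$ is a
  bi-Lipschitz map of $\Rn$ onto itself. If $E$ is open, $g\ge0$ is a
  Borel function and $v\in\BV(\Phi(E))$, then
  \begin{align}
    \label{eq:change1}
    \int_E g\circ\Phi\dif x
    &\le\frac{1}{(1-\varepsilon)^{n}}\int_{\Phi(E)}g\dif x,\\
    \label{eq:change2}
    |D(v\circ\Phi)|(E)
    &\le\frac{1+\varepsilon}{(1-\varepsilon)^{n}}\,|Dv|(\Phi(E)).
  \end{align}
\end{lemma}

\begin{proof}
  By Banach's fixed point theorem $\Phi$ is bijective. The triangle
  inequality gives $\Lip(\Phi)\le1+\varepsilon$ and
  $\Lip(\Phi^{-1})\le(1-\varepsilon)^{-1}$. Hence $\Phi^{-1}$ enlarges
  volumes by at most the factor $(1-\varepsilon)^{-n}$, which
  gives~\eqref{eq:change1}. Now approximate $v$ on the open set
  $\Phi(E)$ as in~\ref{F2}. The functions $v_k\circ\Phi$ are locally
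  Lipschitz, converge to $v\circ\Phi$ in $\lebe^1(E)$
  by~\eqref{eq:change1}, and satisfy
  $|\nabla(v_k\circ\Phi)|\le(1+\varepsilon)|\nabla v_k|\circ\Phi$
  almost everywhere. So~\eqref{eq:change2} follows
  from~\eqref{eq:change1} and lower semicontinuity.
\end{proof}

\subsection{The maximal operator}

For a finite Radon measure $\mu$ on $\Rn$ let
$\mathcal{M}\mu(x):=\sup_{Q\ni x}|\mu|(Q)/|Q|$, where $Q$ runs through
the cubes containing~$x$. We recall the weak type estimate in its
local form.

\begin{lemma}
  \label{lem:weak}
  The set $\mathcal{O}:=\{\mathcal{M}\mu>\lambda\}$ is open, and
  $|\mathcal{O}|\le3^n|\mu|(\mathcal{O})/\lambda$.
\end{lemma}

\begin{proof}
  The set $\mathcal{O}$ is the union of all cubes with
  $|\mu|(Q)>\lambda|Q|$. Any compact $K\subset\mathcal{O}$ is covered
  by finitely many of them. Selecting greedily by size, we find
  disjoint ones $Q_i$ whose triples cover $K$. Thus
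  $|K|\le3^n\sum_i|Q_i|\le3^n|\mu|(\mathcal{O})/\lambda$.
\end{proof}

\section{Lipschitz truncation by averaging}
\label{sec:main}

Let $U$, $u$ and $h$ be as in Theorem~\ref{thm:main}. By
Lemma~\ref{lem:weak}, the good set $\good$ is closed and non-empty,
and $|\bad|\to0$ as $\lambda\to\infty$.

\subsection{Deformations of the bad set}

If $\Omega$ is bounded, our deformations must respect either $\Omega$
or its complement. Vector fields that achieve this are known,
see~\cite{HofMitTay07} and~\cite[Sec.~2]{ErnGue16}; here is a direct
construction.

\begin{lemma}[Transversal field]
  \label{lem:field}
  Let $\Omega$ be a bounded Lipschitz domain, and let $S=\Omega$ or
  $S=\Omega^\complement$. There are $V\in\hold^\infty_c(\Rn;\Rn)$ and
  $t_0>0$ such that
  \begin{align*}
    x+t\,(V(x)+z)\in S
    \qquad\text{for all $x\in S$, $z\in\ball$ and $0\le t\le t_0$.}
  \end{align*}
\end{lemma}

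\begin{proof}
  Cover $\partial\Omega$ by open sets $W_1,\dots,W_N$ such that in
  $W_i$, in suitable orthonormal coordinates, $S$ is given by
  $y_n>\gamma_i(y')$ or by $y_n\ge\gamma_i(y')$, with
  $\Lip(\gamma_i)\le L$. Let $v_i$ be the vector $(1+L)e_n$ of these
  coordinates. Put $W_0:=\Rn\setminus\partial\Omega$ and $v_0:=0$. For
  $z\in\ball$ we claim:
  \begin{align}
    \label{eq:step}
    \text{a segment in $W_i$ with direction $v_i+z$ that starts in
    $S$ ends in $S$.}
  \end{align}
  For $i=0$ this holds because the segment misses $\partial\Omega$.
  For $i\ge1$ it holds because $y_n-\gamma_i(y')$ does not decrease
  along the segment, as $1+L+z_n-L|z'|\ge0$.

  Let $\psi_0,\dots,\psi_N\ge0$ be a smooth partition of unity on
  $\Rn$, with $\psi_0=0$ near $\partial\Omega$ and
  $\psi_i\in\hold^\infty_c(W_i)$ for $i\ge1$. There is $\delta>0$ such
  that $\ball_{2\delta}(x)\subset W_i$ whenever $\psi_i(x)>0$. Set
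  $V:=\sum_i\psi_iv_i$ and $t_0:=\delta/(2+L)$. The point
  $x+t(V(x)+z)$ is reached from $x$ by the successive steps
  $t\psi_i(x)(v_i+z)$, $i=0,\dots,N$. Their total length is at most
  $\delta$, so~\eqref{eq:step} applies to each non-zero step.
\end{proof}

Let $R:=\diam\Omega\in(0,\infty]$. If $\Omega=\Rn$, put $V:=0$ and
$\kappa:=\frac12$. Otherwise take $V$ and $t_0$ from
Lemma~\ref{lem:field}, with $S=\Omega$ in setting~\ref{set:I} and
$S=\Omega^\complement$ in setting~\ref{set:II}, and fix
$\kappa=\kappa(\Omega)>0$ so small that
\begin{align*}
  \kappa R\le t_0\qquad\text{and}\qquad
  \kappa\big(1+\|V\|_\infty+R\Lip(V)\big)\le\tfrac12.
\end{align*}
For $x\in\Rn$ and $z\in\ball$ we define $d(x):=\dist(x,\good)$ and
\begin{align*}
  r(x):=\kappa\,h(\lambda)\min\{d(x),R\},\qquad
  \Phi_z(x):=x+r(x)\,(V(x)+z).
\end{align*}
These maps have the following properties.
\begin{enumerate}[label=(D\arabic*)]
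\item\label{D1} $\Lip(\Phi_z-\id)\le\frac12h(\lambda)$ and
  $|\Phi_z(x)-x|\le\frac12d(x)$.
\item\label{D2} $\Phi_z=\id$ on $\good$ and $\Phi_z(\bad)=\bad$.
\item\label{D3} $\Phi_z(U)\subset U$, and in setting~\ref{set:II} also
  $\Phi_z(\Omega^\complement)\subset\Omega^\complement$.
\end{enumerate}
Indeed, \ref{D1} follows from $\Lip(d)\le1$, the product rule and the
choice of $\kappa$. By Lemma~\ref{lem:change}, $\Phi_z$ is then a
bijection of $\Rn$, and since $r=0$ on $\good$ we get~\ref{D2}.
Property~\ref{D3} is trivial for $\Omega=\Rn$, and otherwise follows
from Lemma~\ref{lem:field} because $r\le t_0$.

\subsection{Definition of the truncation}

If $\Omega\subset\bad$, we simply put $u_\lambda:=0$. This does not
happen for large $\lambda$. In this subsection and the next we assume
$\Omega\not\subset\bad$. Then $d\le R$ on $\overline\Omega$, so that
\begin{align}
  \label{eq:radius}
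  r=\kappa\,h(\lambda)\,d\qquad\text{on $\overline\Omega$}.
\end{align}
Fix a Borel representative of $u$, in setting~\ref{set:II} one that
vanishes at every point of $\Omega^\complement$, and define
\begin{align}
  \label{eq:def}
  u_\lambda(x):=T_\lambda u(x):=\fint_\ball u(\Phi_z(x))\dif z,
  \qquad x\in U.
\end{align}
For $x\in U\cap\bad$ this is the mean value of $u$ over a ball of
radius $r(x)$ contained in $U\cap\bad$. From~\ref{D2} and~\ref{D3} we
read off
\begin{alignat}{2}
  \label{eq:good}
  u_\lambda&=u&\qquad&\text{on $U\cap\good$},\\
  \label{eq:zero}
  u_\lambda&=0&&\text{on $\Omega^\complement$ in setting~\ref{set:II}}.
\end{alignat}

\subsection{Properties of the truncation}

We first transfer Lemma~\ref{lem:change} to the average~\eqref{eq:def}.

\begin{lemma}[Stability]
  \label{lem:stab}
  For $1\le q\le\infty$ and every open $E\subset U$,
  \begin{align}
    \label{eq:Lq}
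    \|u_\lambda\|_{\lebe^q(U\cap\bad)}
    &\le2^n\|u\|_{\lebe^q(U\cap\bad)},\\
    \label{eq:key}
    |Du_\lambda|(E)&\le\big(1+c\,h(\lambda)\big)
      \fint_\ball|Du|(\Phi_z(E))\dif z.
  \end{align}
  In particular, $u_\lambda\in\BV(U)$ and
  \begin{align}
    \label{eq:badtv}
    |Du_\lambda|(\bad)\le\big(1+c\,h(\lambda)\big)|Du|(\bad).
  \end{align}
\end{lemma}

\begin{proof}
  We apply Lemma~\ref{lem:change} with
  $\varepsilon=\frac12h(\lambda)$. Each $\Phi_z$ maps $U\cap\bad$ into
  itself, so~\eqref{eq:Lq} follows for $q<\infty$ from Jensen's
  inequality, Fubini's theorem and~\eqref{eq:change1} with $g=|u|^q$.
  For $q=\infty$ it holds because $u_\lambda(x)$ is a mean value
  of~$u$. With~\eqref{eq:good} we get $u_\lambda\in\lebe^1(U)$.

  If $\varphi\in\hold^1_c(E;\Rn)$ and $|\varphi|\le1$, then Fubini's
  theorem and~\eqref{eq:change2} give
  \begin{align*}
    \int_Eu_\lambda\divergence\varphi\dif x
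    =\fint_\ball\int_E(u\circ\Phi_z)\divergence\varphi\dif x\dif z
    \le\frac{1+\varepsilon}{(1-\varepsilon)^n}
      \fint_\ball|Du|(\Phi_z(E))\dif z.
  \end{align*}
  The last integrand is measurable, since the set
  $\{(z,\Phi_z(x))\colon z\in\ball,\,x\in E\}$ is $\sigma$-compact.
  By~\eqref{eq:deftv} this proves~\eqref{eq:key}. The remaining claims
  are the cases $E=U$ and $E=U\cap\bad$.
\end{proof}

Applied to balls, the same inequality bounds the gradient.

\begin{lemma}[Lipschitz bound]
  \label{lem:lip}
  We have $u_\lambda\in\sobo^{1,\infty}(U)$ and
  $\|\nabla u_\lambda\|_{\lebe^\infty(U)}\le c\,\lambda/h(\lambda)^n$.
\end{lemma}

\begin{proof}
  Let $x\in U\cap\overline\Omega$ and $\ball_\rho(x)\subset U$. The
  cube $Q$ with centre $x$ and side length $4(\rho+d(x))$ contains a
  point of $\good$. Hence
  \begin{align}
    \label{eq:cube}
    |Du|(Q)\le\lambda|Q|=4^n\lambda\,(\rho+d(x))^n.
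  \end{align}
  By~\ref{D1},
  \begin{align*}
    \Phi_z(\ball_\rho(x))\subset\ball_{2\rho}(\Phi_z(x))\subset Q
    \qquad\text{for all $z\in\ball$}.
  \end{align*}
  For $y\in Q$ let
  $Z_y:=\{z\in\ball\colon y\in\ball_{2\rho}(\Phi_z(x))\}$. Then
  \begin{align}
    \label{eq:fraction}
    \frac{|Z_y|}{|\ball|}\le\Big(\frac{3\rho}{\rho+r(x)}\Big)^n.
  \end{align}
  Indeed, if $r(x)\le2\rho$, the right-hand side is at least one.
  Otherwise, since $\Phi_z(x)=\Phi_0(x)+r(x)z$, the set $Z_y$ lies in
  a ball of radius $2\rho/r(x)\le3\rho/(\rho+r(x))$. Now
  \eqref{eq:key} and Fubini's theorem, followed by \eqref{eq:cube},
  \eqref{eq:fraction} and finally~\eqref{eq:radius}, yield
  \begin{align*}
    |Du_\lambda|(\ball_\rho(x))
    \le c\int_Q\frac{|Z_y|}{|\ball|}\dif|Du|(y)
    \le c\,\lambda\,\rho^n\Big(\frac{\rho+d(x)}{\rho+r(x)}\Big)^n
    \le\frac{c\,\lambda}{h(\lambda)^n}\,\rho^n.
  \end{align*}
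  Points $x\in U\setminus\overline\Omega$ occur only in
  setting~\ref{set:II}, and $u_\lambda$ vanishes near them
  by~\eqref{eq:zero}. Thus~\ref{F1} gives
  $|Du_\lambda|\le c\,\lambda\,h(\lambda)^{-n}\Leb$ on $U$. Finally,
  on $\Rn$ or on a bounded Lipschitz domain, an integrable function
  with bounded weak gradient is Lipschitz and bounded.
\end{proof}

On a set of small measure, area and total variation nearly agree
by~\eqref{eq:areatv}. For this reason~\eqref{eq:badtv} suffices for
the convergence.

\begin{lemma}[Area-strict convergence]
  \label{lem:conv}
  The estimates~\eqref{eq:areabound} and~\eqref{eq:tvbound} hold. As
  $\lambda\to\infty$, we have~\eqref{eq:parts}, and $u_\lambda\to u$
  area-strictly in $\BV(U)$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:lip}, $Du_\lambda$ is absolutely continuous.
  By~\eqref{eq:good} and~\ref{F3}, $\nabla u_\lambda=\nabla u$ almost
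  everywhere on $U\cap\good$. Therefore
  \begin{align}
    \label{eq:split}
    Du_\lambda=D^au\mres\good+\mu_\lambda,\qquad\text{where }
    \mu_\lambda:=\nabla u_\lambda\,\Leb\mres\bad.
  \end{align}
  Together with~\eqref{eq:badtv} this gives~\eqref{eq:tvbound}. Using
  also both inequalities in~\eqref{eq:areatv}, we get
  \begin{align*}
    \area(Du_\lambda)
    &\le\area(Du\mres\good)+\big(1+c\,h(\lambda)\big)|Du|(\bad)\\
    &\le\area(Du)+|\bad|+c\,h(\lambda)|Du|(\bad),
  \end{align*}
  and~\eqref{eq:areabound} follows from Lemma~\ref{lem:weak}.

  Now let $\lambda\to\infty$. Since $|\bad|\to0$, we have
  $|D^au|(\bad)\to0$, which is the first claim in~\eqref{eq:parts}.
  Likewise, \eqref{eq:good} and~\eqref{eq:Lq} give
  $\|u_\lambda-u\|_{\lebe^1(U)}\le c\,\|u\|_{\lebe^1(U\cap\bad)}\to0$.
  The measures $Du_\lambda$ are bounded by~\eqref{eq:tvbound}, so they
  converge weakly* to $Du$. By~\eqref{eq:split}, $\mu_\lambda\to D^su$
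  weakly*, and hence $\liminf|\mu_\lambda|(U)\ge|D^su|(U)$.
  Conversely, by~\eqref{eq:badtv},
  \begin{align*}
    |\mu_\lambda|(U)\le\big(1+c\,h(\lambda)\big)
    \big(|D^su|(U)+|D^au|(\bad)\big)\to|D^su|(U).
  \end{align*}
  So $|\mu_\lambda|(U)\to|D^su|(U)=\area(D^su)$. By~\eqref{eq:areatv}
  with $E=\bad$, the quantity $\area(\mu_\lambda)$ has the same limit.
  This is the second claim in~\eqref{eq:parts}. Finally,
  $|D^au|(\good)\to|D^au|(U)$ and
  $\area(D^au\mres\good)\to\area(D^au)$. Adding the two parts
  in~\eqref{eq:split}, we conclude that $|Du_\lambda|(U)\to|Du|(U)$
  and $\area(Du_\lambda)\to\area(Du)$.
\end{proof}

\subsection{Zero boundary values}
\label{sec:zero}

By~\eqref{eq:zero}, zero boundary values require no further
construction. We only explain how the two settings are related for
bounded $\Omega$. The zero extension of any $u\in\BV(\Omega)$ lies in
$\BV(\Rn)$, and if $u$ has zero trace, its derivative does not charge
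$\Omega^\complement$, see~\cite[Sec.~5.4]{EvaGar92}. In that case $Du$
and $\bad$ are the same in both settings. The truncation of
setting~\ref{set:II} is Lipschitz on $\Rn$ and vanishes on
$\Omega^\complement$, so its derivative does not charge
$\Omega^\complement$ either. It therefore has zero boundary values and
satisfies \ref{itm:lip}--\ref{itm:conv} on $\Omega$ as well as on
$\Rn$.

For general traces no truncation can do both. If $u=1$ on $\Omega$,
the bad set of setting~\ref{set:I} is empty, and~\ref{itm:small}
forces $u_\lambda=1$ on $\Omega$.

\subsection{Proof of Theorem~\ref{thm:main}}

The bound for $\Leb(\bad)$ in~\ref{itm:small} is
Lemma~\ref{lem:weak}. If $\Omega\subset\bad$, then $u_\lambda=0$
trivially satisfies all other assertions that concern a fixed
$\lambda$, and such $\lambda$ play no role in the limit
$\lambda\to\infty$. Otherwise $u_\lambda$ is given by~\eqref{eq:def}.
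Then~\ref{itm:lip} is Lemma~\ref{lem:lip}, and the inclusion
in~\ref{itm:small} is~\eqref{eq:good}. Part~\ref{itm:stab} follows
from~\eqref{eq:good}, \eqref{eq:Lq} and~\eqref{eq:tvbound}.
Part~\ref{itm:conv} is Lemma~\ref{lem:conv}, and~\ref{itm:zero}
is~\eqref{eq:zero}. \qed

\end{document}
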